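# A Single Linear-Time Kernelization for Dominating Set on All Sparse Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph with $n$ nodes and $m$ edges. In Dominating Set, we look for a smallest set of nodes whose closed neighborhoods cover $G$; its size is denoted by $\gamma$. Rule 1 of Alber, Fellows, and Niedermeier was recently shown to run in time $O(n+m)$ on all graphs, but it gives no guarantee on the size of the reduced instance. The general kernels that give such guarantees were only known to run in polynomial time.

In this work, we obtain both at once. We give one deterministic algorithm that takes no parameters, runs in time $O(n+m)$ on every graph, and returns an equivalent induced subgraph. The output has size $O(\gamma)$ on every class of bounded expansion and $O(\gamma^{1+\varepsilon})$ on every nowhere dense class. Its size is polynomial in $\gamma$ on every biclique-free class and, more generally, on every semi-ladder-free class. The constant in the running time does not depend on the class.

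We also show that the exponents in our bounds for biclique-free graphs are optimal up to constant factors unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, and that testing the original Rule 2 is at least as hard as set containment.

## 1 Introduction

A dominating set of a graph $G=(V,E)$ contains a node from the closed neighborhood of every node. Finding one of minimum size $\gamma=\gamma(G)$ is NP-hard, and W[2]-hard in the parameter $\gamma$. Solvers therefore begin by shrinking their input.

Alber, Fellows, and Niedermeier [3] introduced two rules for this purpose. Rule 1 inspects the neighborhood of one node, and Rule 2 that of a pair. Together they reduce a planar graph to $O(\gamma)$ nodes. Two lines of research followed. The first extended the size guarantee to much larger graph classes, with polynomial running times. The second sought reductions fast enough for massive inputs of unknown structure. Here, Geis et al. [18] recently implemented Rule 1 in time $O(n+m)$ on all graphs and asked whether the higher-order rules [2, 3] can be accelerated as well.

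Higher-order rules matter because they yield kernels. So we ask: how much of the known kernelization theory of Dominating Set can one linear-time algorithm deliver, if it is told nothing about its input?

**Our Contributions.** We show that one such algorithm yields linear, almost linear, and polynomial kernels across the whole hierarchy of sparse classes. Write $\|G\|=n+m$. Let $\nabla(G)$ be one plus the largest edge density of a depth-2 minor of $G$, rounded up (see Section 2).

**Theorem 1.** *There is a deterministic algorithm that, given any graph $G$, computes in time $O(n+m)$ an induced subgraph $K$ such that every minimum dominating set of $K$ is a minimum dominating set of $G$. For all integers $s\ge t\ge2$ and $\ell\ge2$:*

- *(a) if $G$ has no subgraph $K_{t,s}$, then $\|K\|\le (s\nabla(K))^{O(t)}\cdot\gamma$;*
- *(b) if $G$ has no subgraph $K_{t,s}$, then $\|K\|\le (s\gamma)^{O(t^2)}$;*
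- *(c) if $G$ has no semi-ladder of order $\ell$, then $\|K\|\le(\ell\gamma)^{O(\ell^3)}$.*

*All hidden constants are absolute.*

Note that $\nabla(K)\le\nabla(G)$. The algorithm neither knows nor computes $s$, $t$, $\ell$, or $\nabla$.

**Corollary 2.** *The output of this algorithm obeys all of the following bounds.*

| Input class | Size of $K$ |
|---|---|
| bounded expansion | $O(\gamma)$ |
| no $K_h$ as a (topological) minor | $2^{O(h\log h)}\gamma$ |
| nowhere dense | $O(\gamma^{1+\varepsilon})$ for every $\varepsilon>0$ |
| $d$-degenerate, $d\ge2$ | $(d\gamma)^{O(d^2)}$ |
| $c$-closed graphs, map graphs, fixed powers of nowhere dense classes | polynomial in $\gamma$ |

On all these classes, Dominating Set can thus be solved in time $O(n+m)+f(\gamma)$. Any further polynomial-time rule can be run on $K$ at an additive cost polynomial in $\gamma$.

A subgraph-closed class either excludes a biclique or contains all bipartite graphs, and in the latter case the problem is W[2]-hard. Hence, unless $\mathrm{FPT}=\mathrm W[2]$, our algorithm gives a polynomial kernel on *every* subgraph-closed class that has a kernel at all.

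In Section 6, we show that the exponents $O(t)$ and $O(t^2)$ are optimal even for polynomial-time algorithms, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. We also explain why we use a new rule. Testing whether Rule 2 applies solves set containment, and listing all its applications computes a Boolean matrix product.

**Related Work.** Linear kernels in linear time were known for planar graphs [4, 20]. They also follow for apex-minor-free graphs from protrusion replacement [14, 15], with a class-dependent constant in the running time.

Beyond these classes, we know only of polynomial-time constructions. Fomin et al. [16] gave linear kernels for graphs excluding a topological minor. Drange et al. [10] gave linear kernels for bounded expansion and almost linear kernels for nowhere dense classes, and Einarson and Reidl [12] generalized their method. Polynomial kernels are due to Philip et al. [26] for biclique-free graphs, to Koana et al. [22] for $c$-closed graphs, and to Guillemot [19] for semi-ladder-free graphs. The last two have smaller exponents than Theorem 1(c). To our knowledge, bound (a) is new even in polynomial time.

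Fabiański et al. [13] solve the problem on semi-ladder-free classes in time $f(\gamma)\cdot(n+m)$. Additive bounds $O(n+m)+f(\cdot)$ were recently studied under the name *truly linear FPT* [6, 23].

We borrow several ideas. Reducing first the nodes that need to be dominated and then their potential dominators goes back to [8, 10]. Our exchange argument is a counting version of the one in [10, 12]. Our search for witnesses resembles the high-degree rules of [26], and Section 5.1 adapts the progressive exploration of [13]. The new ingredients are a small online structure that finds the exchanges without knowing any parameter, and a way to let almost all nodes bypass it.

## 2 Preliminaries

Graphs are simple, undirected, and nonempty. We write $N[u]$ for the closed neighborhood of $u$, and $N[A]=\bigcup_{u\in A}N[u]$. A set $Q$ is a *$Z$-dominator* if $Z\subseteq N[Q]$. The *trace* of $u$ on a set $W$ is $N[u]\cap W$. We denote by $\mathcal P(W)$ the partition of $V$ by traces on $W$.

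An induced subgraph of $G$ is *equivalent* to $G$ if each of its minimum dominating sets is a minimum dominating set of $G$. This relation is transitive and preserves $\gamma$.

A *depth-$r$ minor* arises from a subgraph by contracting disjoint connected sets of radius at most $r$. Let $\nabla_r(G)$ be the largest ratio of edges to nodes in such a minor, and put $\nabla=\nabla(G)=1+\lceil\nabla_2(G)\rceil$. A class has *bounded expansion* if every $\nabla_r$ is bounded on it. It is *nowhere dense* if, for every $r$, it excludes some clique as a depth-$r$ minor [24]. A *semi-ladder of order $\ell$* consists of nodes $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ with $b_i\notin N[a_i]$ for all $i$, and $b_j\in N[a_i]$ for all $j<i$.

We work on the word RAM and use three standard tools.

- **Tables.** A table indexed by pairs of numbers of magnitude $O(n)$ can be set up and accessed in constant time by lazy initialization [1, Exercise 2.12]. Our tables span $O(n^2)$ addresses, of which $O(n+m)$ are touched. With hashing instead, the algorithm uses linear space and expected linear time.
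- **Partition refinement** [25]. We can update $\mathcal P(W)$ to $\mathcal P(W\cup\{x\})$ in time $O(|N[x]|)$. So maintaining it for a growing set $W$ takes time $O(n+m)$ in total.
- **Greedy.** Given a target $Z$ and a pool of nodes, Greedy repeatedly picks the pool node that dominates the most remaining targets. If $g$ pool nodes dominate $Z$, at most $|Z|e^{-i/g}$ targets remain after $i$ steps, so Greedy uses at most $g\ln n+1$ nodes. With target and pool $V$, it runs in linear time using buckets and returns at most $\gamma(2+\ln(n/\gamma))$ nodes.

To remove logarithms from our bounds, we use that for $x,j\ge1$,
$$x\le B\,(2+\ln x)^j\quad\Longrightarrow\quad x\le B^2(2j)^{2j}.\tag{1}$$
This holds because $2+\ln x\le 2j\,x^{1/(2j)}$.

Two node sets *touch* if they intersect or are joined by an edge. Lemmas of the following kind are well known (see, e.g., [21]). We prove the version we need.

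**Lemma 3.** *Let $F$ be a graph. Assign to every $a\in V(F)$ a set $B_a\subseteq V$ that induces a subgraph of radius at most 2. Suppose that adjacent nodes of $F$ have touching sets, and that each node of $G$ lies in at most $c$ of the sets. Then $|E(F)|\le24c\nabla|V(F)|$.*

*Proof.* Let $z_a$ be a center of $B_a$. For each edge $ab$, fix a path $P_{ab}$ from $z_a$ inside $B_a$ and a path $P_{ba}$ from $z_b$ inside $B_b$. We choose them with at most three nodes each, and with equal or adjacent last nodes.

Select each node of $F$ independently with probability $\pi=1/(12c)$. Call $ab$ *good* if $a$ and $b$ are selected and the set of no third selected node meets $P_{ab}\cup P_{ba}$. This has probability at least $\pi^2(1-6c\pi)=\pi^2/2$.

If $ab$ is good and $z_a\in B_b$, then $ab$ is the only good edge at $a$. Discard all such edges, which costs at most one edge per selected node. For each remaining good edge whose two paths meet, cut one path just before its first node on the other. The two paths are now nonempty, disjoint, and joined by an edge.

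Let $B'_a$ be the union of the paths $P_{ab}$ over the remaining good edges at $a$. Suppose $v\in B'_a\cap B'_b$ with $a\ne b$. Then $v\in B_a\cap B_b$, so the only good edge whose paths can contain $v$ is $ab$. But its two paths are disjoint. Hence the sets $B'_a$ are disjoint, and the remaining good edges form a depth-2 minor.

Thus there are at most $\nabla$ good edges per selected node. Taking expectations gives $\pi^2|E(F)|/2\le\nabla\pi|V(F)|$. ∎

## 3 From One Witness to Many

Rule 1 applies to a *reference node* $\rho$ if it has a neighbor $u$, the *witness*, with $N[N[u]]\subseteq N[\rho]$. Whichever node dominates $u$ can then be exchanged for $\rho$. We generalize this exchange to many witnesses and many reference nodes. As in [18], we save time by choosing the reference nodes once, at the start.

### 3.1 Reference sets

Let $D_0$ be the dominating set found by Greedy and $k=|D_0|$, so that
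$$\gamma\le k\le\gamma\,(2+\ln(n/\gamma)).\tag{2}$$
For each node $v$, fix $\rho(v)\in D_0\cap N[v]$, with $\rho(v)=v$ for $v\in D_0$. Let $D_1$ consist of $k$ nodes $x$ with the largest values of $|\rho(N[x])|$, and put $D=D_0\cup D_1$. The *reference set* of $x$ is
$$\mathsf{ref}(x)=\begin{cases}\{x\}&\text{if }x\in D,\\ \rho(N[x])&\text{otherwise.}\end{cases}$$
We write $\mathsf{ref}(X)=\bigcup_{x\in X}\mathsf{ref}(x)$ and $q=\max_x|\mathsf{ref}(x)|$. All reference sets can be computed in time $O(n+m)$. They satisfy
$$\mathsf{ref}(x)\subseteq D\qquad\text{and}\qquad N[x]\subseteq N[\mathsf{ref}(x)].\tag{3}$$

**Lemma 4.** *We have $q\le\min\{k,96\nabla\}$.*

*Proof.* Clearly $q\le k$. If $q>1$, the maximum is attained outside $D$. Then every $x\in D_1$ has $|\rho(N[x])|\ge q$, so $\{x\}$ touches at least $q$ of the sets $\rho^{-1}(\sigma)$ with $\sigma\in D_0$. Apply Lemma 3 to these $2k$ sets with $c=2$. This gives $kq\le96\nabla k$. ∎

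### 3.2 The reduction rule

**Definition 5.** A pair $(S,A)$ of node sets is a *certificate* if, for some $\lambda\ge1$,
$$|N[x]\cap A|\le\lambda\ \text{ for all }x\notin S,\qquad\text{and}\qquad |A|>\lambda\,|\mathsf{ref}(N[A])|.$$
We call the nodes of $A$ its *witnesses*.

Intuitively, dominating the witnesses without using $S$ is wasteful.

**Rule W.** *Given a certificate $(S,A)$, we may drop the requirement to dominate any node $v\notin A$ with $S\subseteq N[v]$, provided that we keep this requirement for all of $A$.*

The next lemma shows that any number of applications are safe simultaneously.

**Lemma 6.** *Let $Z\subseteq V$. Suppose that every $v\notin Z$ has a certificate $(S,A)$ with $A\subseteq Z$ and $S\subseteq N[v]$. Then every minimum $Z$-dominator dominates $G$.*

*Proof.* Suppose that a minimum $Z$-dominator $Q$ misses $v$, and take the certificate of $v$. Then $Q\cap S=\emptyset$, so each node of $Q$ dominates at most $\lambda$ witnesses. Thus $|Q\cap N[A]|>|\mathsf{ref}(N[A])|$. By (3), replacing $Q\cap N[A]$ with $\mathsf{ref}(N[A])$ gives a smaller $Z$-dominator, a contradiction. ∎

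We say that $Y$ *represents* $Z$ if $Y\supseteq Z$ and $Y$ meets every class of $\mathcal P(Z)$.

**Lemma 7.** *Suppose that $Y$ represents $Z$, and that every minimum $Z$-dominator contained in $Y$ dominates $G$. Then $G[Y]$ is equivalent to $G$.*

*Proof.* Take a minimum $Z$-dominator and replace each of its nodes by a node of $Y$ with the same trace on $Z$. The result is a minimum $Z$-dominator inside $Y$, so it dominates $G$ and hence $G[Y]$. Conversely, every dominating set of $G[Y]$ or of $G$ is a $Z$-dominator. So the three minima agree. Every minimum dominating set of $G[Y]$ is therefore a minimum $Z$-dominator inside $Y$, and it dominates $G$. ∎

## 4 Finding Enough Certificates

We now compute a small set $Z$ as in Lemma 6. The construction has three parts:

1. Algorithm 1 receives nodes one at a time. It either stores the node as a potential witness or finds a certificate for it.
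2. We show that it stores few nodes, regardless of the order of arrival.
3. Passing all nodes to Algorithm 1 is too slow. Algorithm 2 therefore reuses each answer for a whole class of a partition.

For the analysis only, fix $s\ge t\ge2$ such that $G$ has no subgraph $K_{t,s}$. At most $s-1$ nodes outside a $t$-element set are adjacent to all of it. Hence
$$\text{every $t$-element set is contained in $N[u]$ for fewer than $2s$ nodes $u$.}\tag{4}$$

### 4.1 Collecting witnesses in a forest

We maintain a rooted forest whose vertices we call *bins*. Each bin $\nu$ is *open* or *closed* and has a node of $G$ as its *label*. It holds a set $A_\nu$ of stored nodes and the set $T_\nu=\mathsf{ref}(N[A_\nu])$. Let $S_\nu$ be the set of labels on the path from the root to $\nu$, including both ends. New bins are open and empty.

Initially, there is one root for each node of $D_0$, labeled by that node. Let $M$ be the current number of bins. The *threshold* $\lambda$ is always the largest power of two not exceeding $M/k$. In particular, it never decreases.

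> **Algorithm 1:** Insert$(u)$
>
> 1. Let $\nu$ be the root labeled $\rho(u)$. While $\nu$ is open and has a child with its label in $N[u]$, move $\nu$ to such a child.
> 2. If $\nu$ is closed, **return** $S_\nu$.
> 3. If some $x\in N[u]\setminus S_\nu$ has $|N[x]\cap A_\nu|\ge\lambda$, create a child of $\nu$ labeled by one such $x$, update $\lambda$, and move $\nu$ to this child.
> 4. Add $u$ to $A_\nu$ and add $\mathsf{ref}(N[u])$ to $T_\nu$.
> 5. If $|A_\nu|>\lambda|T_\nu|$, close $\nu$. **Return** "stored".

Each node is inserted at most once. The labels along a path are distinct by line 3, and the labels of siblings are distinct by line 1. We call $|S_\nu|$ the *level* of $\nu$.

**Lemma 8.** *Algorithm 1 maintains the following properties.*

- *(i) If $u$ visits $\nu$, then $S_\nu\subseteq N[u]$.*
- *(ii) An open bin has $|A_\nu|\le\lambda|T_\nu|$. A closed bin has $|A_\nu|\le\lambda|T_\nu|+1$, and $(S_\nu,A_\nu)$ is a certificate.*
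- *(iii) Strictly below any bin of level $t$, there are fewer than $2s$ bins and fewer than $2s$ stored nodes. In particular, all levels are at most $3s$.*

*Proof.* Property (i) is immediate. Line 3 keeps $|N[x]\cap A_\nu|\le\lambda$ for all $x\notin S_\nu$. Together with line 5 this gives (ii), since neither $\lambda$ nor $T_\nu$ shrinks and closed bins never change. By (i) and (4), fewer than $2s$ nodes visit a bin of level $t$. Each creates at most one bin and is stored at most once, which gives (iii). ∎

### 4.2 Reference sets interact sparsely

A single set $T_\nu$ may be as large as $D$. To obtain a linear kernel, we need these sets to be small on average. The following lemma is the tool for this.

Let $p=4800\nabla^2$ and $D\subseteq W\subseteq V$. For each node $u$, define
$$e(u)=(N[u]\cap W)\cup\mathsf{ref}(N[u])\subseteq W.$$
Call $u$ *wide* if $|e(u)|>p$, and *narrow* otherwise. Let $H_W$ be the graph on $W$ in which every narrow node $u$ *generates* all edges $xy$ with $x\in N[u]\cap W$, $y\in e(u)$, and $x\ne y$.

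**Lemma 9.** *We have $\sum_{u\text{ wide}}|e(u)|\le p|W|$. Moreover, $W$ has an order in which every node has at most $p^3$ earlier neighbors in $H_W$.*

*Proof.* For $y\in W$, let
$$B_y=\{y\}\cup\rho^{-1}(y)\cup\{x: y\in\mathsf{ref}(x)\}.$$
This set induces a subgraph of radius at most 2 around $y$. Each node lies in at most $q+2$ of these sets. If $y\in e(u)$, then $B_y$ meets $N[u]$. We apply Lemma 3 twice with $c=100\nabla\ge q+3$, so that $24c\nabla=p/2$.

First, let $U$ be the set of wide nodes and $\Sigma=\sum_{u\in U}|e(u)|\ge p|U|$. Using the sets $B_y$ and the singletons $\{u\}$ for $u\in U$, we get
$$\Sigma\le\tfrac p2(|U|+|W|)\le\tfrac12\Sigma+\tfrac p2|W|.$$
This is the first claim.

Second, let $W'\subseteq W$. Assign each edge of $H_W[W']$ to one node that generates it. A node receives at most $p^2$ edges, and we keep one edge for each node that receives any. If $u$ keeps $xy$, where $x\in N[u]$ and $y\in e(u)$, add $u$ to $B_x$. The radii remain at most 2, each node joins at most one more set, and now $B_x$ touches $B_y$. So $H_W[W']$ has at most $p^2\cdot\frac p2|W'|$ edges. Every induced subgraph of $H_W$ thus has a node of degree at most $p^3$, which yields the order. ∎

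As a first application, we count traces by counting cliques, as in [17].

**Lemma 10.** *For all $W\subseteq V$,*
$$|\mathcal P(W)|\le\min\big\{(s\nabla)^{O(t)}(|W|+k),\ 3s(|W|+1)^t\big\}.$$

*Proof.* At most $(|W|+1)^{t-1}$ traces have fewer than $t$ elements. By (4), at most $2s|W|^t$ nodes have a larger trace. This gives the second bound.

For the first bound, add $D$ to $W$. This adds at most $2k$ nodes and only refines the partition. By Lemma 9, there are at most $|W|$ wide nodes, and $H_W$ has at most $1+(p^3+1)^{t-1}|W|$ cliques of size at most $t$. The trace of a narrow node is a clique of $H_W$. Either it has fewer than $t$ elements, or it contains a clique of size $t$. By (4), each such clique occurs in the traces of fewer than $2s$ nodes. ∎

### 4.3 Bounding the forest

Consider the forest after any sequence of insertions. From now on, $M$ and $T_\nu$ denote their final values, and $Z_0$ is the set of stored nodes. Put $\theta=s\cdot\min\{\nabla,k\}$. We first show that bins branch slowly once the threshold is large.

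**Lemma 11.** *There are positive integers $\lambda^*\le\theta^{O(t)}$ and $\beta\le\theta^{O(1)}$ with the following property. While the threshold has any fixed value $\lambda\ge\lambda^*$, each bin $\nu$ receives at most $\beta|T_\nu|$ children.*

*Proof.* Let $L\neq\emptyset$ be the set of labels of these children, and put $\tau=|T_\nu|$. Let $A$ be the set $A_\nu$ at the time the last of them is created. The bin is then open, so $|A|\le\lambda\tau$. Every $x\in L$ has $|N[x]\cap A|\ge\lambda$.

If $\nabla\le k$, take $\lambda^*=\beta=96\nabla$. Lemma 3, applied to singletons with $c=2$, gives
$$\lambda|L|\le48\nabla(|A|+|L|)\le48\nabla\lambda\tau+\lambda|L|/2.$$
Hence $|L|\le\beta\tau$.

If $k<\nabla$, take $\lambda^*=1+2s(2tk)^t$ and $\beta=t$. Suppose that $L$ has a subset $L'$ of size $t\tau$. For $a\in A$, let $j_a=|N[a]\cap L'|$. Since $j\le t-1+\binom jt$ for every integer $j\ge0$, property (4) gives
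$$\lambda t\tau\le\sum_{a\in A}j_a\le(t-1)\lambda\tau+2s(t\tau)^t.$$
As $1\le\tau\le2k$, this contradicts $\lambda\ge\lambda^*$. ∎

The algorithm does not know $\lambda^*$, and it does not need to. As long as the threshold is below $\lambda^*$, the forest is small by the definition of the threshold.

**Lemma 12.** *We have $M+|Z_0|\le\theta^{O(t)}k$.*

*Proof.* For $i\le t$, let $M_i$ be the number of bins of level at most $i$, and let $P_i$ be the sum of $|T_\nu|$ over these bins. We claim that
$$P_i\le\theta^{O(1)}M_i+\theta^{O(t)}k.\tag{5}$$
If $k<\nabla$, this follows from $|T_\nu|\le2k$.

Otherwise, let $W$ consist of $D$ and the labels of these bins, so $|W|\le3M_i$. Order $W$ as in Lemma 9. The number $P_i$ counts pairs $(\nu,\sigma)$ with $\sigma\in T_\nu$. For each pair, choose $u\in A_\nu$ with $\sigma\in\mathsf{ref}(N[u])$. The sets $A_\nu$ are disjoint, so wide nodes $u$ account for at most $p|W|\le3pM_i$ pairs. If $u$ is narrow, then $S_\nu\cup\{\sigma\}$ is a clique of $H_W$, and there are two cases.

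- The last node of this clique lies in $S_\nu$. Given $\nu$, there are at most $p^3+1$ choices for $\sigma$.
- The last node is $\sigma\notin S_\nu$. A bin is determined by the sequence of labels on its path. So given $\sigma$, there are at most $(p^3+1)^t$ choices for $\nu$.

In total, $P_i\le(3p+p^3+1)M_i+2k(p^3+1)^t$, which proves (5).

The roots and the bins created while $\lambda<\lambda^*$ number at most $2\lambda^*k$. The threshold takes at most $\Lambda=1+\log_2(M/k)$ values. By Lemma 11 and (5), for $i<t$,
$$M_{i+1}\le2\lambda^*k+\beta\Lambda P_i\le\Lambda\big(\theta^{O(1)}M_i+\theta^{O(t)}k\big).$$
Starting from $M_1=k$, we obtain $M_t\le\Lambda^t\theta^{O(t)}k$. Lemma 8(iii) gives $M\le2sM_t$, and therefore
$$M/k\le\theta^{O(t)}\big(2+\ln(M/k)\big)^t.$$
Since $2\le t\le\theta$, implication (1) yields $M\le\theta^{O(t)}k$.

Finally, $\lambda\le M/k$, so Lemma 8 gives $|Z_0|\le(M/k)P_t+M_t+2sM_t$. By (5), this is at most $\theta^{O(t)}k$. ∎

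### 4.4 Skipping almost all insertions

Let $X$ be the union of the sets returned by Algorithm 1 so far. If a certificate was returned for $u$, it also applies to every node with the same trace on $X$. Partition refinement gives us all these nodes at no extra asymptotic cost.

We implement Algorithm 1 with three tables. For a bin $\nu$ and a node $x$, they hold the child of $\nu$ labeled $x$, the count $|N[x]\cap A_\nu|$, and whether $x\in T_\nu$. In line 1, we first list the nodes of $N[u]$ that label some bin, and look up only those. We *charge* two kinds of table operations:

- the child lookups in line 1, at most $3s\cdot\min\{|N[u]|,M\}$ per call;
- the additions to $T_\nu$ in line 4, at most $q|N[u]|$ per stored node.

The path of $u$ has at most $|N[u]|$ bins by Lemma 8(i). So all other work in a call takes time $O(|N[u]|)$.

> **Algorithm 2:** Compute the set $Z$
>
> 1. Compute the reference sets and create the roots. Set $X\gets\emptyset$, and maintain $\mathcal P(X)$.
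> 2. For each node $u$ in order of nondecreasing degree, if $u$ is unmarked:
>    - Call Insert$(u)$.
>    - If it returns a set $S$, add $S$ to $X$, and then mark all nodes in the class of $u$ in $\mathcal P(X)$.
> 3. **Return** the set $Z$ of all nodes that are stored or unmarked.
>
> *Timeout:* as soon as more than $\|G\|$ operations have been charged, abandon the current call and go to line 3.

Each class is always entirely marked or entirely unmarked, so no node is marked twice. The degrees can be sorted by counting sort. Together with the timeout, this gives:

**Observation 13.** *Algorithm 2 takes time $O(n+m)$ on every graph.*

If $v$ is marked because of $u$, then $N[v]\cap X=N[u]\cap X\supseteq S_\nu$ for a closed bin $\nu$, and $A_\nu\subseteq Z$. Thus $Z$ satisfies the hypothesis of Lemma 6, with or without a timeout.

It remains to show that a timeout does little harm. The reason is that it can only occur at a node of very high degree, and few nodes come after such a node.

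**Lemma 14.** *We have $|Z|\le(s\nabla)^{O(t)}k$. Furthermore, $|Z|\le(sk)^{O(t)}$ or $\|G\|\le(sk)^{O(t^2)}$.*

*Proof.* Let $I$ be the number of completed calls, and consider the forest after the last of them. Two nodes whose calls return a set have different traces on the final $X$, since otherwise the later one would have been marked. So $I\le|Z_0|+|\mathcal P(X)|$. The set $X$ consists of labels, so $|X|\le M$. Lemmas 10 and 12 give
$$I\le\min\big\{(s\nabla)^{O(t)}k,\ (sk)^{O(t^2)}\big\}.\tag{6}$$

Without a timeout, $Z=Z_0$, and Lemma 12 proves both claims. Now suppose that a timeout occurs at $u$, and put $\Delta=|N[u]|$. Counting the charged operations gives
$$\|G\|<3s(I+1)\min\{\Delta,M\}+q(|Z_0|+1)\Delta.\tag{7}$$
Every node before $u$ is stored or marked. All other nodes $v$ have $|N[v]|\ge\Delta$. Hence
$$|Z|\le|Z_0|+2\|G\|/\Delta.\tag{8}$$
By (7), we have $\|G\|/\Delta<3s(I+1)+q(|Z_0|+1)$. The first claim now follows from (6) and Lemmas 4 and 12.

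For the second claim, one of the two summands in (7) exceeds $\|G\|/2$. If it is the first, then $\|G\|\le6s(I+1)M\le(sk)^{O(t^2)}$. If it is the second, then (8) gives $|Z|\le|Z_0|+4q(|Z_0|+1)\le(sk)^{O(t)}$. ∎

## 5 Applying and Extending the Rule

To obtain a smaller graph, let $Y$ consist of $Z$ and one node from each class of $\mathcal P(Z)$.

**Lemma 15.** *The graph $G[Y]$ is computed in time $O(n+m)$ and is equivalent to $G$. If $G$ has no subgraph $K_{t,s}$, where $s\ge t\ge2$, then*
$$\|G[Y]\|\le\min\big\{(s\nabla)^{O(t)}k,\ (sk)^{O(t^2)}\big\}.$$

*Proof.* The time bound follows from Observation 13 and partition refinement. Equivalence follows from Lemmas 6 and 7. We have $|Y|\le|Z|+|\mathcal P(Z)|$, and $G[Y]$ has at most $\min\{\nabla,|Y|\}\cdot|Y|$ edges. Now apply Lemmas 10 and 14. In the last case of Lemma 14, the second bound holds because $\|G[Y]\|\le\|G\|$. ∎

### 5.1 Reducing dense graphs

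Lemma 15 says little about graphs with large cliques. For these, we add a second routine that maintains two partitions, $\mathcal P(Z)$ and $\mathcal P(Y)$. Put $\kappa=k\lceil\log_2(2n)\rceil$, so that $\kappa\ge k\ln n+1$.

> **Algorithm 3:** Reduce a graph without long semi-ladders
>
> 1. Set $Z\gets\emptyset$ and $Y\gets\emptyset$.
> 2. From each class of $\mathcal P(Z)$ that avoids $Y$, add one node to $Y$.
> 3. For one node $u$ of each class of $\mathcal P(Y)$, run Greedy with target $Z$ and pool $Y\setminus N[u]$.
> 4. If some run dominates $Z$ with at most $\kappa$ nodes, add the node $u$ of one such run to $Z$ and to $Y$, and go to line 2.
> 5. **Return** $G[Y]$.

Computing $k$, building an adjacency table, maintaining both partitions, and writing the output take time $O(n+m)$. We count all other steps. If there are more than $\|G\|$ of them, we stop and return $G$ unchanged.

**Lemma 16.** *Algorithm 3 takes time $O(n+m)$ and returns a graph equivalent to $G$. If $G$ has no semi-ladder of order $\ell$, the result has size $(2\kappa)^{O(\ell^3)}$.*

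*Proof.* The time bound holds by construction. Suppose that line 5 is reached, so $Y$ represents $Z$. Let $Q\subseteq Y$ be a minimum $Z$-dominator; then $|Q|\le k$. If $Q$ misses some node, it misses the whole class of that node in $\mathcal P(Y)$. Then $Q\subseteq Y\setminus N[u]$ for a node $u$ tested in line 3, and this run would have succeeded. So $Q$ dominates $G$, and Lemma 7 applies.

For the size bound, consider the execution without the step limit. Let $u_1,u_2,\dots$ be the nodes added to $Z$. For each $i$, some set $Q_i$ of at most $\kappa$ nodes dominates $u_1,\dots,u_{i-1}$ but not $u_i$.

We show by induction on $j$ that any set $J$ of at least $(\kappa+1)^j$ indices yields a semi-ladder of order $j$ whose $b$-nodes lie in $\{u_i:i\in J\}$. The case $j=0$ is trivial. For $j\ge1$, let $i=\max J$. Some $a\in Q_i$ dominates $u_{i'}$ for at least $(|J|-1)/\kappa\ge(\kappa+1)^{j-1}$ other indices $i'\in J$. Apply the induction hypothesis to these indices and append $(a_j,b_j)=(a,u_i)$. It follows that $|Z|<(\kappa+1)^\ell$.

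If all subsets of some $\ell$-element set occurred as traces on it, we would obtain a semi-ladder of order $\ell$. So the Sauer–Shelah lemma gives $|\mathcal P(W)|\le(|W|+1)^\ell$ for every $W$. The nodes added in line 2 have distinct traces on the final $Z$. Hence
$$|Y|\le|Z|+|\mathcal P(Z)|\le(2\kappa)^{O(\ell^2)}\qquad\text{and}\qquad|\mathcal P(Y)|\le(2\kappa)^{O(\ell^3)}.$$
The number of counted steps is polynomial in these quantities. So either the algorithm returns the small graph $G[Y]$, or it reaches the step limit and $\|G\|\le(2\kappa)^{O(\ell^3)}$. ∎

### 5.2 Iterating the reductions

*Proof of Theorem 1.* Apply Lemma 15 and Lemma 16 separately to the current graph. If one of the two results has at most half its size, continue with that result. Otherwise, output the current graph as $K$. The sizes decrease geometrically, so the total time is $O(n+m)$. By transitivity, $K$ is equivalent to $G$.

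The graph $K$ inherits the hypotheses of (a)–(c) from $G$. Since the last round failed to halve it, $\|K\|$ is at most twice each bound of Lemmas 15 and 16, *evaluated for $K$*. Put $x=\|K\|/\gamma$. In that round, $k\le\gamma(2+\ln x)$ by (2). Therefore
$$x\le(s\nabla(K))^{O(t)}(2+\ln x)\qquad\text{and}\qquad x\le(s\gamma)^{O(t^2)}(2+\ln x)^{O(t^2)}.$$
By (1), these give (a) and (b). Likewise, $\kappa\le2\gamma(2+\ln\|K\|)^2$, so
$$\|K\|\le(2\gamma)^{O(\ell^3)}(2+\ln\|K\|)^{O(\ell^3)}.$$
By (1), this gives (c). ∎

*Proof of Corollary 2.* We treat the rows in order.

- The graph $K_{t,t}$ has edge density $t/2$, so (a) always applies with $s=t=2\nabla(G)$. On a class of bounded expansion, this is a constant.
- A graph without a topological $K_h$-minor excludes $K_{h,h^2}$. Its topological minors have edge density $O(h^2)$ [5], and $\nabla_2$ is bounded by a fixed polynomial in that density [11]. Now apply (a).
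- A nowhere dense class excludes some biclique. For every $\delta>0$, the subgraphs $K$ of its members satisfy $\nabla(K)=O(\|K\|^\delta)$ [24]. So (a) gives $\|K\|=O(\|K\|^{\delta'}\gamma)$ for every $\delta'>0$, and we solve for $\|K\|$.
- A $d$-degenerate graph excludes $K_{d+1,d+1}$. Now apply (b).
- Map graphs and fixed powers of nowhere dense classes exclude some semi-ladder [13], so (c) applies. In a $c$-closed graph, distinct nonadjacent nodes have fewer than $c$ common neighbors. Suppose it has a semi-ladder of order $2c+1$. The $a_i$ are pairwise distinct, as are the $b_i$. The nodes $a_{c+1},\dots,a_{2c+1}$ all dominate $b_1,\dots,b_c$, so they form a clique. Then the nonadjacent nodes $a_{c+1}$ and $b_{c+1}$ have the $c$ common neighbors $a_{c+2},\dots,a_{2c+1}$, a contradiction. So (c) applies here too. ∎

## 6 Limits of Data Reduction

### 6.1 The exponents

Assume that $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. Cygan et al. [7] rule out kernels of size $O(\gamma^{(d-1)(d-3)-\varepsilon})$ on $d$-degenerate graphs, for fixed $d\ge4$ and $\varepsilon>0$. So the exponent in Theorem 1(b) must be quadratic in $t$. The exponent in (a) must be linear in $t$.

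**Proposition 17.** *Let $t\ge3$ and $0<\varepsilon<1$. Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, no polynomial-time algorithm maps every graph $G$ without a subgraph $K_{t,t}$ to a graph with the same domination number and size $O(\nabla(G)^{t-2-\varepsilon}\gamma)$.*

*Proof.* Let $d=t-1$. Under the same assumption, Dell and van Melkebeek [9] show that Hitting Set for $d$-element subsets of an $r$-element universe has no polynomial-time compression to $O(r^{d-\delta})$ bits, for any $\delta>0$.

Given such an instance, take its incidence graph, add a node adjacent to all $r$ elements, and attach a leaf to this node. The domination number of the resulting graph $G$ exceeds the size of a minimum hitting set by one. The graph is bipartite, and on one side all nodes but one have degree $d$, so it has no $K_{t,t}$. It has a vertex cover of size $r+1$, and so does each of its minors. Hence $\nabla(G)\le r+2$ and $\gamma\le r+1$. The assumed algorithm would thus give a compression to $O(r^{d-\varepsilon}\log r)$ bits. ∎

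### 6.2 The original Rule 2

For distinct nodes $v,w$, put $C=N[v]\cup N[w]$. Among the nodes $u\in C\setminus\{v,w\}$, let $N_{2,3}(v,w)$ contain those with $N[u]\subseteq C$, and let $N_3(v,w)$ contain those with $N[N[u]]\subseteq C$. Rule 2 of [3] *applies* to $\{v,w\}$ if $N_3(v,w)$ is nonempty and no single node of $N_{2,3}(v,w)$ dominates it. In particular, this requires $|N_3(v,w)|\ge2$.

In the *set containment* problem, we are given two families of sets $(A_i)$ and $(B_j)$ and ask whether $A_i\subseteq B_j$ for some $i,j$.

**Proposition 18.** *From two families of total size $L$, one can build in time $O(L)$ a graph with nodes $w_i$ and $b_j$ in which Rule 2 applies exactly to the pairs $\{w_i,b_j\}$ with $A_i\subseteq B_j$.*

*Proof.* Add the same three new elements to all sets. For each element $e$ and each $h\in\{1,2\}$, create a copy of the Petersen graph with a distinguished node $e^h$. For each $j$, add a node $b_j$ adjacent to $e^1$ and $e^2$ for all $e\in B_j$. For each $i$, add a *gadget* consisting of two triangles $w_iu_i^1x_i^1$ and $w_iu_i^2x_i^2$. Join $x_i^h$ to all nodes of $A_i^h=\{e^h:e\in A_i\}$.

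If $A_i\subseteq B_j$, then $u_i^1,u_i^2\in N_3(w_i,b_j)$. Only $w_i$ dominates both, so the rule applies.

Conversely, suppose that the rule applies to $\{v,w\}$. The Petersen graph has diameter 2, and two nodes dominate at most eight of its ten nodes. So $N_3(v,w)$ contains no node of a Petersen graph. Each $b_j$ and each $x_i^h$ has undistinguished nodes of three different copies within distance 2, and two nodes cannot dominate these. So $N_3(v,w)$ contains only nodes of the form $w_i$ or $u_i^h$.

Suppose that $N_3(v,w)$ meets gadget $i$. Then $\{v,w\}$ dominates $u_i^1$ and $u_i^2$. So it contains $w_i$, or it consists of two other nodes of gadget $i$. In the second case, $N_3(v,w)$ meets no other gadget and is dominated by $w_i\in N_{2,3}(v,w)$, a contradiction.

Hence we may assume $w=w_i$. Then $v$ dominates $A_i^1$ or $A_i^2$, so $v$ is not of the form $w_{i'}$. Again, $N_3(v,w)$ meets no other gadget. It therefore contains two of the nodes $w_i,u_i^1,u_i^2$, which forces $v$ to dominate $A_i^1\cup A_i^2$. Only a node $b_j$ with $A_i\subseteq B_j$ does so. ∎

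A linear-time test for Rule 2 would thus solve set containment in linear time. It would do the same for Orthogonal Vectors in any dimension, by complementing one family.

Listing the applications, as [18] does for Rule 1, would do more. Let $A_i$ be the support of row $i$ of one Boolean $r\times r$ matrix, and let $B_j$ be the complement of the support of column $j$ of another. The pairs to which Rule 2 applies are then the zero entries of the product. Listing them in time linear in input and output would multiply Boolean matrices in time $O(r^2)$.

## 7 Conclusion and Outlook

One linear-time algorithm yields linear kernels for Dominating Set on classes of bounded expansion, almost linear kernels on nowhere dense classes, and polynomial kernels on semi-ladder-free classes. It does so without finding every application of a higher-order rule, which appears to be expensive already for Rule 2.

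Our results are theoretical. The proven size constants are far larger than those of the dedicated planar kernels, and we have not run experiments. Since Algorithms 1 and 2 need only Greedy, tables, and partition refinement, it would be natural to evaluate them alongside Rule 1. Two questions remain open. Can the exponent in Theorem 1(c) be lowered to $O(\ell^2)$ in linear time? And does Theorem 1 extend to distance-$r$ domination on nowhere dense classes?

## References

[1] A. V. Aho, J. E. Hopcroft, J. D. Ullman. *The Design and Analysis of Computer Algorithms.* Addison-Wesley, 1974.

[2] J. Alber, B. Dorn, R. Niedermeier. A general data reduction scheme for domination in graphs. SOFSEM 2006.

[3] J. Alber, M. R. Fellows, R. Niedermeier. Polynomial-time data reduction for dominating set. *J. ACM* 51, 2004.

[4] R. van Bevern, S. Hartung, F. Kammer, R. Niedermeier, M. Weller. Linear-time computation of a linear problem kernel for dominating set on planar graphs. IPEC 2011.

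[5] B. Bollobás, A. Thomason. Proof of a conjecture of Mader, Erdős and Hajnal on topological complete subgraphs. *European J. Combin.* 19, 1998.

[6] B. M. Bumpus et al. $O(n+f(k))$: Truly linear FPT. arXiv:2606.02492, 2026.

[7] M. Cygan, F. Grandoni, D. Hermelin. Tight kernel bounds for problems on graphs with small degeneracy. *ACM Trans. Algorithms* 13, 2017.

[8] A. Dawar, S. Kreutzer. Domination problems in nowhere-dense classes of graphs. FSTTCS 2009.

[9] H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61, 2014.

[10] P. G. Drange et al. Kernelization and sparseness: the case of Dominating Set. STACS 2016; arXiv:1411.4575.

[11] Z. Dvořák. *Asymptotical Structure of Combinatorial Objects.* PhD thesis, Charles University, 2007.

[12] C. Einarson, F. Reidl. A general kernelization technique for domination and independence problems in sparse classes. IPEC 2020.

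[13] G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019.

[14] F. V. Fomin, D. Lokshtanov, N. Misra, M. S. Ramanujan, S. Saurabh. Solving $d$-SAT via backdoors to small treewidth. SODA 2015.

[15] F. V. Fomin, D. Lokshtanov, S. Saurabh, D. M. Thilikos. Bidimensionality and kernels. *SIAM J. Comput.* 49, 2020.

[16] F. V. Fomin, D. Lokshtanov, S. Saurabh, D. M. Thilikos. Kernels for (connected) dominating set on graphs with excluded topological minors. *ACM Trans. Algorithms* 14, 2018.

[17] J. Gajarský et al. Kernelization using structural parameters on sparse graph classes. *J. Comput. System Sci.* 84, 2017.

[18] L. Geis, A. Leonhardt, J. Meintrup, U. Meyer, M. Penschuck, L. Retschmeier. Revisiting a successful reduction rule for Dominating Set. arXiv:2506.14564, 2025.

[19] S. Guillemot. Parameterized covering in semi-ladder-free hypergraphs. arXiv:2311.00466, 2023.

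[20] T. Hagerup. Simpler linear-time kernelization for planar dominating set. IPEC 2011.

[21] S. Har-Peled, K. Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. *SIAM J. Comput.* 46, 2017.

[22] T. Koana, C. Komusiewicz, F. Sommer. Exploiting $c$-closure in kernelization algorithms for graph problems. *SIAM J. Discrete Math.* 36, 2022.

[23] T. Korhonen, D. Lokshtanov, S. Saurabh. Courcelle's theorem in truly linear FPT. arXiv:2607.11230, 2026.

[24] J. Nešetřil, P. Ossona de Mendez. *Sparsity: Graphs, Structures, and Algorithms.* Springer, 2012.

[25] R. Paige, R. E. Tarjan. Three partition refinement algorithms. *SIAM J. Comput.* 16, 1987.

[26] G. Philip, V. Raman, S. Sikdar. Polynomial kernels for dominating set in graphs of bounded degeneracy and beyond. *ACM Trans. Algorithms* 9, 2012.
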